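\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\av#1{\langle #1\rangle}
\def\eps{\varepsilon}
\begin{document}

\title{ARBITRARY ENTROPY HISTORIES AND MACROSCOPIC LOOPS\\ FOR TYPICAL MICROSTATES OF A FLUID}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann entropy $S(f_t,E)$ of an isolated fluid whose macrovariables are the empirical
one-particle density $f$ and the energy $E$. We prove that its conjectured monotonicity fails for every
finite-range potential of Lennard-Jones type, purely repulsive ones included, at every density and
temperature. Arbitrarily close to equilibrium there are macrostates whose typical microstates follow any
prescribed finite pattern of entropy increases and decreases. In a dilute gas any positive sequence of
entropy gains occurs, up to scale. Far from equilibrium, at every density, $f_t$ can leave a macrostate and
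return to it with any desired accuracy, losing an arbitrarily large entropy per particle on the way back.
The exceptional microstates form an exponentially small fraction, and the results hold for all sufficiently
fine coarse grainings.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Boltzmann's ${\cal H}$-theorem of 1872 concerns the one-particle density $f$ of a dilute gas. Five years
later he identified the quantity that increases as the logarithm of the phase-space volume of a macrostate
$M$, a definition which applies to any system. Liouville's theorem then gives $S(M_t)\ge S(M_0)$, to
leading order in the particle number $N$, for most microstates of $M_0$ \cite{Jaynes65}. It gives the
stronger conclusion that $S(M_t)$ is monotone when $M_t$ obeys an autonomous equation \cite{GL,DMN}. Such
an equation has been derived in the Boltzmann--Grad limit, by Lanford for short times \cite{Lanford} and
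by Deng, Hani and Ma for as long as its solution remains regular \cite{DHM}.

In a dense fluid $-\int f\log f$ can decrease, because kinetic energy is converted into potential energy
\cite{Jaynes71}. Goldstein and Lebowitz therefore added the energy to the macrovariables \cite{GL}. They
proposed that $S(f_t,E)$ is monotone whether or not $f_t$ is autonomous: in any macrostate, a decrease of
order $N$ should occur only for an exponentially small fraction of the microstates. Garrido, Goldstein and
Lebowitz tested this by molecular dynamics for truncated Lennard-Jones and $r^{-6}$ potentials and found
monotone growth \cite{GGL}.

Some caution is suggested by other systems. De Roeck, Maes and Neto\v{c}n\'y pointed out that a
deterministic but oscillating macrovariable, as in an extension of the Kac ring, has a nonmonotone entropy
\cite{DMN,Kac}. Entropy oscillations also occur in harmonic chains \cite{RH} and, at finite cell size, in
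freely expanding gases \cite{CDGKL,CDK}. For stochastic evolutions, monotone loss of information from all
initial ensembles is equivalent to a Markov property \cite{BD}. None of these results decides the question
for a fluid described by the whole, finely resolved, function $f$.

In this work we show that the proposal fails throughout a class of fluids containing both potentials of
\cite{GGL}. It cannot be repaired by restricting the density, by staying close to equilibrium, by limiting
the number of reversals, or by allowing a bounded error per particle. Two mechanisms are involved. In the
first, particles which feel no force retain a fine pattern in their velocities, and the relaxation of the
other particles can increase the weight of this pattern in the entropy. In the second, a fast particle
which has crossed a potential hill recovers its longitudinal velocity. A pattern imprinted on a beam
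therefore revives whenever the medium opens more voids.

{\bf Formalism:} We take $N$ particles of unit mass in a periodic cube of integer side $L$ in $d\ge2$
dimensions, with $N/L^d\to n$, and set Boltzmann's constant to one. The Hamiltonian is
$H=\frac12\sum_i v_i^2+\Phi$, with $\Phi=\sum_{i<j}\phi(|x_i-x_j|)$. We assume that $\phi'$ is locally
Lipschitz on $(0,\infty)$ and that
\begin{equation}
\begin{gathered}
\phi(r)=0\ \text{ for } r\ge R,\qquad \phi'(r)\ne0\ \text{ for almost every } r<R,\\
\phi(r)\ge c\,r^{-\nu}\ \text{ for small } r,\ \text{ with }\nu>d,\qquad r|\phi'(r)|\le C(1+|\phi(r)|).
\end{gathered}\label{pot}
\end{equation}
Both potentials of \cite{GGL} satisfy (\ref{pot}) for $d=2,3$. We write $\phi(x)$ for $\phi(|x|)$ and $B$
for the ball $|x|<R$.

As in the simulations we treat the spatially uniform case, $f=nh(v)$. Divide velocity space into cubes of
side $a$. Let $h_X$ be the normalized velocity histogram of the microstate $X$, and let $[h]$ denote the
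cell average of a density $h$. The entropy of \cite{GL,GGL} is
\begin{equation}
S=-N\int h_X\log h_X\,dv+N\,s\Big(\frac{H(X)}N-\frac12\int v^2h_X\,dv\Big),\label{S}
\end{equation}
where $s(\varphi)=\lim N^{-1}\log({\rm vol}\{\Phi\le N\varphi\}/N!)$ is the configurational entropy per
particle. The function $s$ is concave, nondecreasing and bounded above \cite{Ruelle69,FL}. The equilibrium
potential energy $\varphi_\beta$ at inverse temperature $\beta$ is a maximizer of
$s(\varphi)-\beta\varphi$. It lies above the ground-state energy, so $s$ is continuous there.

Given $\beta$ and a probability density $h_0$, put $e=\varphi_\beta+\frac12\int v^2h_0$. The initial
macrostate is
\begin{equation}
\Gamma=\Big\{X:\ \int(1+v^2)\,\big|h_X-[h_0]\big|\,dv\le\delta,\quad |H(X)/N-e|\le\delta\Big\}.\label{Gamma}
\end{equation}
A property is called {\it typical} if there are $a_0,c>0$ such that, for all $a,\delta<a_0$ and all
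sufficiently large $N$, it fails on at most a fraction $e^{-cN}$ of the volume of $\Gamma$. We write $S(t)$
and $h_{X_t}$ for the entropy and histogram along the Hamiltonian trajectory of $X$. In the following
statements $h_0$ and the times are independent of $N$, $a$ and $\delta$.

\medskip\noindent{\bf Theorem 1.} {\it Let $n,\beta>0$ be arbitrary. Given real numbers
$\sigma_1,\dots,\sigma_m$ and $\eps>0$, there are a density $h_0$, times $0<t_1<\dots<t_m$ and $c_0>0$ with
the following properties. The ratio of $h_0$ to the Maxwellian at inverse temperature $\beta$ lies
everywhere between $1-\eps$ and $1+\eps$. For typical $X$ there is $c_*\ge c_0$ such that}
\begin{equation}
\Big|\frac{S(t_j)-S(t_1)}{c_*N}-(\sigma_j-\sigma_1)\Big|\le\eps,\qquad j=1,\dots,m.\label{T1}
\end{equation}

No assumption is made on the phase diagram. When the Gibbs state is unique, $c_*$ does not depend on $X$.
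At low density one can prescribe the gain over $S(0)$ as well. The inequality $S(t)\ge S(0)$ is then the
only restriction on the shape of an entropy history, and almost all of a gain can be lost again.

\medskip\noindent{\bf Theorem 2.} {\it Given $\beta>0$, positive numbers $\sigma_1,\dots,\sigma_m$ and
$\eps>0$, for every sufficiently small $n$ there are $h_0$, times $0<t_1<\dots<t_m$ and $c_*>0$ such that
typically}
\begin{equation}
\Big|\frac{S(t_j)-S(0)}{c_*N}-\sigma_j\Big|\le\eps,\qquad j=1,\dots,m.\label{T2}
\end{equation}

The scale $c_*$ in these two results is small. The third shows that the decrease has no bound.

\medskip\noindent{\bf Theorem 3.} {\it For every $n>0$ there are $\beta,c_0>0$ with the following
property. Given $\Lambda<\infty$ and $\eps>0$, there are $h_0$ and times $0<t_1<t_2<t_3$ such that typically}
\begin{equation}
S(t_3)\le S(t_2)-\Lambda N,\qquad \|h_{X_{t_3}}-h_{X_{t_1}}\|_1\le\eps,\qquad
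\|h_{X_{t_3}}-h_{X_{t_2}}\|_1\ge c_0 .\label{T3}
\end{equation}

We first collect the equilibrium facts that are needed. We then compute the evolution of the histogram in
two limits, and finally choose $h_0$.

{\bf Equilibrium estimates:} We use the following known results.

(i) A finite-range potential which is bounded below and has a core as in (\ref{pot}) is superstable
\cite{Ruelle70}. In particular $\Phi\ge-B_0N$. Stability carries over to the torus by periodic repetition.
Applied to $\phi-\frac12|\phi|$ and to $\eta\phi-1_{\{r\le R+1\}}$, it gives, for every $\eta>0$,
\begin{equation}
\sum_{i<j}|\phi(x_i-x_j)|\le2\Phi+CN,\qquad \#\{i<j:|x_i-x_j|\le R+1\}\le\eta\Phi+C_\eta N.\label{stab}
\end{equation}

(ii) Call a measurable function of the configuration {\it tame} if it depends only on a bounded region and
is bounded by a constant times one plus the number of particles there. For given $n,\beta$ there are an
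activity $z$ and a set ${\cal G}$ of translation-invariant tempered Gibbs measures with parameters
$z,\beta$ and density $n$, compact in the topology of tame expectations, with the following property. Fix
finitely many tame functions and an accuracy. Outside an event of exponentially small canonical
probability, their spatial averages agree to that accuracy with their expectations in some $P\in{\cal G}$.
This is Georgii's large deviation bound and variational principle \cite{G94,G95}, conditioned on the
particle number; the conditioning costs a factor $e^{o(N)}$ when $z$ is conjugate to $n$. See also
\cite{CG}.

(iii) The correlation functions of all $P\in{\cal G}$ satisfy $n_l\le\xi^l$ for some $\xi$ \cite{Ruelle70}.
Let $P^0$ be the Palm measure, the law of the other particles as seen from a particle at the origin. In any
bounded region, all $P$ and $P^0$ are then dominated by one fixed multiple of a Poisson measure.

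(iv) Put $C_\beta=\int|e^{-\beta\phi}-1|\,dx$. If $zC_\beta e^{2\beta B_0+1}<1$, the tempered Gibbs measure
is unique, its correlations factorize between distant regions, and the Mayer expansion converges
\cite{Ruelle69,Ruelle70}. The Ursell coefficients obey
$\int|U_l|\,dx_2\cdots dx_l\le e^{2\beta B_0(l-2)}l^{l-2}C_\beta^{l-1}$ for $l\ge2$. This regime is reached
as $\beta\to0$ at fixed $n$, and as $n\to0$ at fixed $\beta$. In both limits $z/n\to1$, and in the second
$n_2=O(z^2)$.

All our densities $h_0$ will have Gaussian tails and satisfy $|\nabla\log h_0|\le C(1+|v|)$. Let $Q$ be the
measure with canonical positions at inverse temperature $\beta$ and independent velocities of law $h_0$. On
$\Gamma$ its density is constant up to a factor $e^{C(a+\delta)N}$. Also $Q(\Gamma)=e^{-o(N)}$, by the
definition of $\varphi_\beta$ and the law of large numbers for the velocities. Hence for any set ${\cal B}$
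\begin{equation}
|{\cal B}\cap\Gamma|/|\Gamma|\le e^{C(a+\delta)N+o(N)}\,Q({\cal B}).\label{transfer}
\end{equation}
Call an event {\it likely} if, for large $N$, its complement has $Q$-probability at most $e^{-cN}$ with
$c>0$ independent of $a$. By (\ref{transfer}), likely events are typical. The bound
$\Phi+\sum v_i^2\le CN$ is likely for large $C$, and we assume it from now on.

Statement (ii) extends under $Q$ to tame functions of positions and velocities, with $P$ given independent
velocities. Indeed, the contribution of regions holding very many particles is small by (ii) and (iii). The
remaining spatial integral changes by a bounded amount when one velocity is changed. By the
Hoeffding--Azuma inequality it concentrates exponentially about its mean given the positions, and (ii)
applies to that mean.

\medskip\noindent{\bf Lemma.} {\it Given $C_0$ and $\eta>0$, the following holds for small $\rho$. If a
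product of $N$ cubes of side $\rho$ contains a configuration $x$ with $\Phi(x)\le C_0N$, then
$\Phi\le\Phi(x)+\eta N$ on at least a fraction $e^{-\eta N}$ of that product.}

\smallskip\noindent{\it Proof.} Let $r_i$ be the smaller of $1$ and the distance from $x_i$ to its nearest
neighbor. By (\ref{pot}) and (\ref{stab}), $\sum 1/r_i\le CN$. Move each $x_i$ by at most $\theta r_i$,
with $\theta$ small. Each pair distance changes by a relative amount at most $2\theta$, so by (\ref{pot})
and (\ref{stab}) $\Phi$ changes by at most $C\theta N$. The fraction of its cube available to $x_i$ is at
least $\min(1,\theta r_i/\rho\sqrt d)^d\ge e^{-C\rho/\theta r_i}$. The product of these fractions is at
least $e^{-C\rho N/\theta}$. Choose $\theta$ and then $\rho$. \hfill$\Box$

\medskip
{\bf Evolution of the histogram:} We introduce a small parameter $\lambda$ and rescale in one of two ways:
\[
\text{(I)}\quad v=u,\quad t=\lambda\tau;\qquad\qquad
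\text{(II)}\quad v=\lambda^{-1/2}u,\quad t=\lambda^{1/2}\tau .
\]
Newton's equations become $\dot x_i=\alpha u_i$, $\dot u_i=\lambda F_i$, with $\alpha=\lambda$ in case I and
$\alpha=1$ in case II. They conserve $\frac12\sum u_i^2+(\lambda/\alpha)\Phi$. Let $\bar\alpha=0$ in case I
and $\bar\alpha=1$ in case II. The {\it free path} of particle $i$ is
$\bar x_i(\tau)=x_i+\bar\alpha\tau u_i$, for $0\le\tau\le\tau_*$. Variables without a time argument denote
initial values.

We take the initial density of $u$ proportional to
\begin{equation}
w(u)\,g(u,u^1/\lambda),\qquad g(u,\vartheta)=1+\sum_k g_k(u)e^{ik\vartheta}.\label{init}
\end{equation}
Here $u^1$ is the first component of $u$, and $w$ is a finite mixture of Gaussians. The sum runs over
finitely many real $k\neq0$, the $g_k$ are bounded and Lipschitz, and $g$ is real and bounded below by a
positive constant. The density (\ref{init}) is at most $Cw$, and by the Riemann--Lebesgue lemma it
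converges weakly in $L^1$ to $w$ as $\lambda\to0$.

Put a particle of velocity $u$ at the origin. Draw the other positions from $P^0$ and their velocities
independently from $w$. Define the impulse along free paths, and the density that it produces, by
\begin{equation}
J(\tau)=\sum_j\int_0^\tau\partial_1\phi\big(x_j+\bar\alpha\tau'(u_j-u)\big)\,d\tau',\qquad
p^P_\tau(u)=w(u)\,{\mathbb E}\,g\big(u,u^1/\lambda-J(\tau)\big).\label{kick}
\end{equation}
Since $d\ge2$, free paths almost surely avoid each other, so $J$ is well defined.

\medskip\noindent{\bf Proposition.} {\it Fix $n,\beta,w,g$, finitely many times in $[0,\tau_*]$ and
$\eps>0$. In case II assume that ${\cal G}$ has one element. If $\lambda$ is small enough, then for typical
$X$ there is $P\in{\cal G}$ such that, at each of these times, the histogram $p$ of the $u_i(\tau)$
satisfies
\begin{equation}
\|p-p^P_\tau\|_1\le\eps,\qquad \Big|\int p\log p-\int p^P_\tau\log p^P_\tau\Big|\le\eps .\label{prop}
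\end{equation}
Moreover $|\Phi(\tau)/N-\varphi_\beta|\le\eps$ in case I, and $\Phi(\tau)/N\ge1/\eps$ for $\tau>0$ in case II.}

\smallskip\noindent{\it Proof.} Constants $C$ may depend on $\phi,n,\beta,w,g,\tau_*$. Dependence on other
parameters is shown by a subscript. By energy conservation and stability we may assume that
$\sum u_i(\tau)^2\le CN$ and $(\lambda/\alpha)\Phi(\tau)\le CN$ at all times.

\smallskip{\it Step 1: a covering bound.} For an integer $A$, call particle $i$ {\it slow} if
$u_i\in[-A,A)^d$ and {\it fast} otherwise. Give it the {\it weight} $1+u_i^2$. Let $Y(x)$ be the total
weight of the slow particles whose free paths come within $R+2$ of the point $x$. By (iii), for small
$\theta>0$,
\[
{\mathbb E}_P\,e^{\theta Y}\le\exp\Big\{C\int w(u)(1+|u|)\big(e^{\theta(1+u^2)}-1\big)du\Big\}<\infty,
\]
uniformly in $A$ and $\lambda$. So, for any finite set of integers $K\ge1$, it is likely that
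$\int(Y-K)_+dx\le Ce^{-\theta K}N$.

Let ${\cal F}$ be a union of curves whose number of components plus total length is at most $yN$. Its unit
neighborhood ${\cal F}_1$ has volume at most $CyN$. The slow particles whose free paths come within $R+1$
of ${\cal F}$ have weight at most $C\int_{{\cal F}_1}Y\le C(Ky+e^{-\theta K})N$. Take
$K=\lceil\theta^{-1}\log(2+1/y)\rceil$. For any fixed $\zeta>0$ it is then likely that, simultaneously for
all $y\ge\zeta$ and all such ${\cal F}$, this weight is at most
\begin{equation}
C\,y\log(2+1/y)\,N .\label{cover}
\end{equation}

{\it Step 2: most particles stay near their free paths.} Put
$\ell_i=\int_0^{\tau_*}|\dot x_i-\dot{\bar x}_i|\,d\tau$. We claim that for every $\zeta'>0$, once $\lambda$
is small, it is likely that
\begin{equation}
\sum_i\ell_i\le\zeta'N.\label{free}
\end{equation}
In case I the sum is at most $C\lambda N$. In case II we must exclude a chain reaction of close collisions.

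Fix a small $\zeta$. Choose $A$ so that the fast particles likely have weight at most $\zeta N$. Choose
$r\le\zeta$ so that the same holds for the slow particles which, under free flight, come within $3r$ of
another slow particle. This is possible because by (iii) their expected fraction is at most $C_Ar^{d-1}$.
Let $T_i$ be the first time at which particle $i$ is actually within $r$ of another particle. Before $T_i$,
$|F_i|$ is at most $C_r$ times the number of its neighbors within distance $R$. Thus, by (\ref{stab}),
\[
\sum_i\int_0^{\min(T_i,\tau_*)}|\dot u_i|\,d\tau\le C_r(\eta+\lambda C_\eta)N\qquad\text{for every }\eta>0 .
\]
For small $\lambda\le\zeta$, the slow particles for which the integral exceeds $r/(1+\tau_*)$ therefore also
have weight at most $\zeta N$. Call the particles of these three classes {\it seeds}, and reset their
$T_i$ to $0$.

Until time $T_i$, a particle which is not a seed stays within $r$ of its free path, and its velocity stays
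within $r$ of $u_i$. The particle $j$ that it meets at time $T_i$ is a seed or has $T_j<T_i$, for otherwise
their free positions would be within $3r$. Let $D_\tau=\{i:T_i\le\tau\}$, let $N\mu(\tau)$ be its weight,
and put $y(\tau)=\zeta+\int_0^\tau\mu$. Energy conservation and stability give
\[
\sum_{i\in D_\tau}\big(1+u_i(\tau)^2\big)\le N\mu(\tau)+2r\sum_i|u_i|+C\lambda N\le(\mu(\tau)+C\zeta)N .
\]
Let ${\cal F}$ consist of the arcs $x_i([T_i,\tau])$, $i\in D_\tau$, together with a segment of length at
most $r$ joining each non-seed to the particle that it met. Every component of ${\cal F}$ contains the arc
of a seed. So its number of components plus its length is at most $Cy(\tau)N$. The free path of every
non-seed in $D_\tau$ comes within $r$ of ${\cal F}$, and (\ref{cover}) yields
\[
\dot y=\mu\le C\,y\log(2+1/y),\qquad y(0)=\zeta .
\]
The constant does not depend on $\zeta$, $A$ or $r$. Since $\int_0dy/[y\log(2+1/y)]$ diverges,
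$y(\tau_*)\to0$ as $\zeta\to0$ (Osgood's criterion). Finally $\sum\ell_i\le Cy(\tau_*)N$, which proves
(\ref{free}).

\smallskip{\it Step 3: the impulses.} Fix a small $\eta$. We now choose new integers $A$, $K$, $1/\rho$,
and then $1/\lambda$, in this order, each large in terms of those before it. For slow $i$, let $J_i(\tau)$
be the first component of the impulse that it receives from the other slow particles when all follow their
free paths. Call $i$ {\it regular} if it is slow and if, under free flight, at most $K$ other slow
particles come within $R+1$ of it and none within $1/K$. By (ii) and (iii) it is likely that all but
$\eta N$ particles are regular.

Divide the one-particle phase space into boxes of side $\rho$. These boxes are unrelated to the histogram
cells. Let $\tilde J_i$ be the value of $J_i$ when every $Z_j=(x_j,u_j)$ is moved to the center of its box,
or $0$ if this is undefined. Since $\nabla\phi$ is Lipschitz away from the origin,
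$|\tilde J_i-J_i|\le\eta$ for regular $i$.

Call $j$ {\it stray} if it is fast or if $\ell_j>\rho$. Let ${\cal F}$ consist of the actual paths and the
free paths of the stray particles. Its number of components plus its length is at most $C$ times the weight
of the fast particles, plus $C_A\rho^{-1}\sum\ell_j$. By (\ref{free}) and (\ref{cover}), at most $\eta N$
slow particles have free paths within $R+1$ of ${\cal F}$. Call the remaining regular particles {\it good}.
A good particle stays within $\rho$ of its free path. So does every particle that interacts with it, in
either the actual or the free motion. Hence for good $i$, and so for all but $2\eta N$ particles,
\begin{equation}
|u_i(\tau)-u_i|\le C_K\lambda,\qquad |u^1_i(\tau)-u^1_i-\lambda\tilde J_i(\tau)|\le2\eta\lambda .\label{good}
\end{equation}
Put $Z_i'=(x_i(\tau)-\bar\alpha\tau u_i(\tau),\,u_i(\tau))$. For small $\lambda$ it is likely that
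\begin{equation}
|Z_i'-Z_i|\le\eta\rho/2\ \text{ for good } i,\qquad \sum_{i=1}^N|Z_i'-Z_i|\le\eta\rho N.\label{close}
\end{equation}
For the sum, use (\ref{free}), apply (\ref{good}) with a much smaller value of $\eta$, and bound the
exceptional velocity changes by the Schwarz inequality.

\smallskip{\it Step 4: Liouville's theorem.} We must control the histogram on all scales, however small
$a$ is. We compare the evolved measure with a product measure, in the spirit of Yau's relative entropy
method \cite{Yau}. Condition $Q$ on the boxes of all the $Z_i$. On a box, $\log w$ varies by at most
$C\rho(1+|u|)$, and $g(u,u^1/\lambda)$ has average $1+O(\eta)$. With the Lemma, this shows that the
conditional density at $X$ is at most
\begin{equation}
e^{C\eta N}\prod_i G_i,\qquad G_i=\rho^{-2d}g(u_i,u_i^1/\lambda).\label{cond}
\end{equation}

Define probability densities $\pi_i=(1-\eta)\pi_i'+\eta\pi_i''$ on the one-particle phase space. The
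density $\pi_i'$ is proportional to $g(u,u^1/\lambda-\tilde J_i(\tau))$ on the box of $Z_i$ dilated by the
factor $1+\eta$, and vanishes elsewhere. The density $\pi_i''$ is proportional to
$e^{-|Z-Z_i^c|/\rho}$, where $Z_i^c$ is the center of that box. The $\pi_i$ depend on $X$ only through the
boxes. By (\ref{good}) and (\ref{close}),
\[
\pi_i(Z_i')\ge e^{-C\eta}G_i\ \text{ for good } i,\qquad
\pi_i(Z_i')\ge C^{-1}\eta\,e^{-|Z_i'-Z_i|/\rho}\,G_i\ \text{ for all } i .
\]
So on the likely event of Step 3, (\ref{cond}) is at most $e^{\eta'N}\prod\pi_i(Z_i')$, with
$\eta'=C\eta\log(1/\eta)$. The map $(Z_i)\mapsto(Z_i')$ is one-to-one and preserves volume. On that event,
the conditional law of $(Z_i')$ is therefore at most $e^{\eta'N}$ times the product of the $\pi_i$.

Let $\bar\pi$ be the velocity marginal of $N^{-1}\sum\pi_i$, and put $D(p)=\int p\log(p/[\bar\pi])$. Under
the product measure a given histogram $p$ has probability at most $e^{-ND(p)}$. Indeed, the product of
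$p/[\bar\pi]$ over the $N$ velocities equals $e^{ND(p)}$ when the histogram is $p$, and its mean is at most
one by the inequality of arithmetic and geometric means. For every $\theta>0$, the number of histograms
with second moment at most $C$ is at most $e^{C\theta N}\prod(1-e^{-\theta(1+u^2)})^{-1}$, where the
product runs over the cell centers. This number is thus $e^{o(N)}$. It is therefore likely that
\begin{equation}
D(p)\le2\eta' .\label{rel}
\end{equation}
The exponential rate obtained here does not depend on $a$.

\smallskip{\it Step 5: identification of $\bar\pi$.} Up to an error $C\eta$ in $L^1$,
\[
\bar\pi(u)=\sum_\Delta\frac{1_\Delta(u)}{\rho^dN}\sum_{i:\,u_i\in\Delta}g\big(u,u^1/\lambda-J_i(\tau)\big),
\]
where $\Delta$ runs over the slow velocity boxes. The right side is determined by the finitely many tame
averages $N^{-1}\sum_i1_\Delta(u_i)e^{-ikJ_i}$, including $k=0$. By (ii) and the weak convergence of
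(\ref{init}), these are likely as close as we wish to $\int_\Delta w\,{\mathbb E}e^{-ikJ}du$ for one
$P\in{\cal G}$, where $J$ counts slow partners only. The chance of having a fast partner tends to zero as
$A\to\infty$. Also ${\mathbb E}e^{-ikJ}$ is continuous in $u$, so averaging over boxes causes an error that
vanishes with $\rho$. These limits are uniform in $P$ by (iii). Thus $\|\bar\pi-p^P_\tau\|_1\le C\eta$. At
fixed $\lambda$ we have $\|[p^P_\tau]-p^P_\tau\|_1\to0$ as $a\to0$, again uniformly in $P$. Pinsker's
inequality and (\ref{rel}) now give the first part of (\ref{prop}).

It is likely that no velocity box holds more than $C\rho^dN$ particles: treat finitely many boxes
separately and the others together. Then $\bar\pi\le C_1$, with $C_1\ge1$ independent of $\eta$ and $\rho$.
On the set where $p>e^2C_1^2$ we have $p\log p\le2\{p\log(p/[\bar\pi])-p+[\bar\pi]\}$. By (\ref{rel}) this
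set contributes at most $4\eta'$ to $\int p\log p$, and it has measure $O(\eta')$. Elsewhere $p$ and
$p^P_\tau$ are uniformly bounded, have bounded second moments, and are close in $L^1$. Their entropy
integrals therefore differ by an amount that vanishes with $\eta$. This proves (\ref{prop}).

\smallskip{\it Step 6: the potential energy.} In case I the good particles keep their kinetic energies up
to an error that vanishes with $\lambda$. The others number at most $2\eta N$. Splitting them at the speed
$\eta^{-1/4}$, we see that their initial kinetic energy is likely at most $\eps N/4$ for small $\eta$.
Hence $\Phi(\tau)\le\Phi(0)+\eps N/2$. On $\Gamma$ we have $\Phi(0)/N=\varphi_\beta+O(a+\delta)$, which
gives the upper bound.

For the lower bound let ${\cal Z}=\int e^{-\beta\Phi}dx$. By the Lemma, the products of position boxes that
meet $\{\Phi\le N(\varphi_\beta-\eps)\}$ have total volume at most
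${\cal Z}e^{\beta N(\varphi_\beta-\eps)+C\eta N}$. The points within $\ell^1$-distance $\zeta N$ of one
such product have volume at most $e^{\sqrt\zeta N}(\rho+2\sqrt\zeta)^{dN}$, as one sees by integrating
$e^{-{\rm distance}/\sqrt\zeta}$. For small $\zeta$ this is at most $e^{\eta N}\rho^{dN}$. So the event that
(\ref{free}) holds, $\Phi(0)\ge N(\varphi_\beta-\eps/2)$ and $\Phi(\tau)\le N(\varphi_\beta-\eps)$ has
$Q$-probability at most $e^{-\beta\eps N/2+C\eta N}$. This is exponentially small for small $\eta$.

In case II, free flight for a time $\tau>0$ convolves $n_2$ with a mixture of Gaussians. The result is
continuous and strictly positive at the origin, where $\phi$ is not integrable. Hence
$\sum_{j\neq i}|\phi(\bar x_i(\tau)-\bar x_j(\tau))|$ has infinite mean. Truncate this variable at a high
level, chosen before $\eta$, and restrict it to slow particles. Its average over $i$ is then likely as
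large as we wish. For good $i$ the actual sum is at least the truncated variable minus one. The first
inequality in (\ref{stab}) now gives $\Phi(\tau)\ge N/\eps$. \hfill$\Box$

\medskip
{\bf Short times:} We prove Theorems 1 and 2 using case I, with $w$ the Maxwellian at inverse temperature
$\beta$. Here $J=\tau F$, where $F=\sum_j\partial_1\phi(x_j)$ is a component of the force on a typical
particle. Let $q$ be the $P^0$-probability that $B$ is empty. It lies strictly between $0$ and $1$ by the
Gibbs property, and it is continuous in $P$. So it stays in a compact subinterval of $(0,1)$ as $P$ ranges
over ${\cal G}$. We claim that, uniformly in $P$,
\begin{equation}
{\mathbb E}e^{-ikF}\to1\quad(k\to0),\qquad\qquad {\mathbb E}e^{-ikF}\to q\quad(|k|\to\infty).\label{RL}
\end{equation}
The first limit follows from (iii). For the second, condition on the particles outside $B$. The conditional
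law inside $B$ is absolutely continuous, is the same for all $P$, and depends only on the particles within
distance $2R$. The map $x\mapsto\phi'(|x|)x^1/|x|$ sends Lebesgue measure on $B$ to an absolutely
continuous measure, as is seen by varying the direction of $x$. So $F$ has a conditional density on the
event that $B$ is occupied. The Riemann--Lebesgue lemma, followed by dominated convergence using (iii),
gives (\ref{RL}).

Let $\gamma(\vartheta_1,\dots,\vartheta_m)$ be a positive trigonometric polynomial with $\av\gamma=1$, where
$\av\cdot$ is the average over all angles. Let ${\sf A}_j$ average over the first $j$ angles only. For a
large transcendental number $\Omega$ put
\[
k_l=\Omega^{1-2l},\qquad \tau_j=\Omega^{2j},\qquad g(\vartheta)=\gamma(k_1\vartheta,\dots,k_m\vartheta).
\]
Then $k_l\tau_j\ge\Omega$ for $l\le j$, and $k_l\tau_j\le1/\Omega$ for $l>j$. By (\ref{RL}), at time
$\tau_j$ a Fourier mode of $\gamma$ is multiplied by nearly $q$ if it involves one of the first $j$ angles,
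and by nearly $1$ otherwise. Thus $\gamma$ is replaced, up to a uniformly small error, by
\[
\gamma_j=q\gamma+(1-q){\sf A}_j\gamma .
\]
The $k_l$ are rationally independent, so the angles $k_lu^1/\lambda$ become equidistributed as
$\lambda\to0$. Take $\Omega$ large and then $\lambda$ small, and put $t_j=\lambda\tau_j$, $t_0=0$ and
$\gamma_0=\gamma$. The Proposition and (\ref{S}) show that typically, to any prescribed accuracy,
\begin{equation}
S(t_j)/N=s(\varphi_\beta)-\int w\log w-\av{\gamma_j\log\gamma_j},\qquad j=0,\dots,m.\label{Sj}
\end{equation}

\noindent{\it Proof of Theorem 1.} We may assume $m\ge2$. For small $b_0>0$ and much smaller $\kappa>0$,
take
\[
\gamma=1+b\cos\vartheta_1-\kappa\sum_{l=2}^m(\sigma_l-\sigma_{l-1})\cos\vartheta_l,\qquad
b=b_0\Big(2+\frac1m\sum_{l=2}^m\cos\vartheta_l\Big).
\]
Then $h_0/w$ is uniformly close to one. For $j\ge1$ we have $\gamma_j=1+qb\cos\vartheta_1+O(\kappa)$. For
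$j\ge2$ we have $\gamma_j-\gamma_{j-1}=(1-q)\kappa(\sigma_j-\sigma_{j-1})\cos\vartheta_j$. Expanding in
$\kappa$ and carrying out the average over $\vartheta_1$, we find
\begin{gather*}
\av{\gamma_{j-1}\log\gamma_{j-1}}-\av{\gamma_j\log\gamma_j}=\kappa\,c(q)\,(\sigma_j-\sigma_{j-1})+O(\kappa^2),\\
c(q)=-(1-q)\Big\langle\cos\vartheta_j\,\log\frac{1+\sqrt{1-q^2b^2}}2\Big\rangle .
\end{gather*}
By symmetry $c(q)$ does not depend on $j$. It is positive because the logarithm is strictly decreasing in
$\cos\vartheta_j$, and it is bounded away from zero on the range of $q$. Choose $\kappa$ small, and then
make the error in (\ref{Sj}) much smaller than $\kappa$. Summing over $j$ gives (\ref{T1}) with
$c_*=\kappa c(q)$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 2.} By (iv) the Gibbs state is unique and $1-q=O(n)$ as $n\to0$. For
fixed $\gamma$,
\begin{equation}
\av{\gamma\log\gamma}-\av{\gamma_j\log\gamma_j}=(1-q)I_j+O\big((1-q)^2\big),\qquad
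I_j=\av{(\gamma-{\sf A}_j\gamma)\log\gamma}.\label{Ij}
\end{equation}
Let $\gamma^0=\prod_{l=2}^mb_l(\vartheta_l)$, where each $b_l$ is smooth and positive, has mean one, and
satisfies $b_l(0)=\sigma_{l-1}/\sigma_l$. Then ${\sf A}_j\gamma^0(0)=\sigma_j/\sigma_m$. Put
$\gamma=\gamma^0e^{-\psi}/\av{\gamma^0e^{-\psi}}$, where $\psi\ge0$ is a smooth bump at the origin with
$\av\psi=\Lambda\sigma_m$. As the support of $\psi$ shrinks at fixed $\Lambda$, we have
$\gamma\to\gamma^0$ boundedly almost everywhere, and ${\sf A}_j\gamma\to{\sf A}_j\gamma^0$ uniformly for
$j\ge1$. Therefore
\[
I_j\to\Lambda\sigma_j+\av{(\gamma^0-{\sf A}_j\gamma^0)\log\gamma^0}.
\]
Take $\Lambda$ large and the support small, and approximate $\gamma$ uniformly by a positive trigonometric
polynomial of mean one. This gives $|I_j/\Lambda-\sigma_j|\le\eps/2$ for all $j$. For small $n$,
(\ref{Sj}) and (\ref{Ij}) then give (\ref{T2}) with $c_*=(1-q)\Lambda$. \hfill$\Box$

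\medskip
{\bf Beams:} Theorem 3 uses case II and one property of the equilibrium fluid: two independent thinned
copies of it leave more voids than a single copy of the same total density. Let $N_B$ be the number of
particles in $B$, and put $\Psi(p)={\mathbb E}_P(1-p)^{N_B}$. For fixed $n$ and small $\beta$, (iv) gives
\[
\log\Psi(p)=\sum_{l\ge1}\frac{z^l}{l!}\int U_l\,\Big\{\prod_{i=1}^l\big(1-p1_B(x_i)\big)-1\Big\}\,dx_1\cdots dx_l .
\]
The terms linear in $p$ cancel in the combination
\[
\log\Psi(2/3)-2\log\Psi(1/3)=\frac{z^2}9\int_B\int_B\big(e^{-\beta\phi(x-x')}-1\big)\,dx\,dx'+O(C_\beta^2).
\]
The function $e^{-\beta\phi}-1$ is negative near the origin and is $O(\beta)$ outside any neighborhood of
it, whereas $C_\beta\ge c\beta^{d/\nu}\gg\beta$. The double integral is therefore $-(|B|+o(1))C_\beta$ as
$\beta\to0$. Since $C_\beta\to0$, we can fix $\beta$ so that
\begin{equation}
\Psi(2/3)<\Psi(1/3)^2<1.\label{void}
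\end{equation}

\noindent{\it Proof of Theorem 3.} Let ${\bf e}$ be the first unit vector and let $0<u_0<1/2$. Suppose
first that each particle independently has velocity ${\bf e}$, $u_0{\bf e}$ or $-u_0{\bf e}$, with equal
probabilities, and that the tagged particle has velocity ${\bf e}$. A partner at $x$ with velocity
${\bf e}$ contributes $\tau\partial_1\phi(x)$ to $J(\tau)$. A partner with velocity $\pm u_0{\bf e}$
contributes
\begin{equation}
\frac{\phi(x)-\phi\big(x-(1\mp u_0)\tau{\bf e}\big)}{1\mp u_0}.\label{cross}
\end{equation}
Thus completed encounters contribute nothing.

Let $W(\tau)$ be the probability that $B$ is empty and that, for each sign, no particle of velocity
$\pm u_0{\bf e}$ starts in $B+(1\mp u_0)\tau{\bf e}$. On this event $J(\tau)=0$. On its complement
$J(\tau)$ has a density when $\tau>0$. Indeed, the gradient of (\ref{cross}) is nonzero almost everywhere
in the union of the two balls, because off the axis the two radial directions are linearly independent.
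The term $\tau\partial_1\phi$ was treated after (\ref{RL}). Hence
\begin{equation}
{\mathbb E}e^{-ikJ(\tau)}\to W(\tau)\qquad(|k|\to\infty).\label{W}
\end{equation}

The function $W$ is continuous by (iii), and $W(0)=q$. If $u_0\to0$ at fixed $\tau$, the two shifted balls
merge. If then $\tau\to\infty$, factorization gives $W\to q\Psi(2/3)$. If instead $\tau\to\infty$ at fixed
$u_0$, all three balls separate, and $W\to q\Psi(1/3)^2$. By (\ref{void}) we can choose $\tau_2$, then
$u_0$, then $\tau_3>\tau_2$, so that $W(\tau_2)<W(\tau_3)<q$. By continuity there is
$\tau_1\in(0,\tau_2)$ such that, with $W_j=W(\tau_j)$,
\begin{equation}
W_1=W_3>W_2.\label{loop}
\end{equation}
These choices do not depend on $\Lambda$ or $\eps$. Put $c_0=(W_3-W_2)/4$.

Let $\gamma$ be a positive trigonometric polynomial of one angle with mean one. By making it sharply peaked
we can have $\av{|\gamma-1|}\ge1$ and $\av{\gamma\log\gamma}$ as large as we wish. Let $b(u)\in[0,1]$ be
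Lipschitz, equal to one near ${\bf e}$ and to zero near $\pm u_0{\bf e}$. In (\ref{init}) take
\[
g(u,\vartheta)=1+b(u)\big(\gamma(k\vartheta)-1\big),
\]
and let $w$ be the equal mixture of three Gaussians of width $\theta$ centered at the three velocities. As
$\theta\to0$, $J$ converges in law to the variable just studied, since almost surely only finitely many
particles contribute and none is met head on.

Take $k$ large and then $\theta$ small. By (\ref{W}), $p^P_{\tau_j}/w$ differs from
\[
1+W_j\,b(u)\big(\gamma(ku^1/\lambda)-1\big)
\]
by a bounded function that is as small as we wish in $L^1(w\,du)$, uniformly in $\lambda$. Now take
$\lambda$ small and put $t_j=\lambda^{1/2}\tau_j$. The term $\int p^P_{\tau_j}\log w$ tends to
$\int w\log w$ at all three times. The configurational entropies tend to the common value $\sup s$, by the
last assertion of the Proposition. Rescaling the velocities adds a common constant to $S$. So typically, to
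any prescribed accuracy,
\begin{gather*}
\|h_{X_{t_i}}-h_{X_{t_j}}\|_1=\tfrac13|W_i-W_j|\,\av{|\gamma-1|},\\
S(t_j)/N={\rm const}-\tfrac13\av{(1-W_j+W_j\gamma)\log(1-W_j+W_j\gamma)} .
\end{gather*}
With (\ref{loop}), the first line gives the last two statements of (\ref{T3}). By the usual bounds on the
entropy of a mixture, the average in the second line lies between $W_j\av{\gamma\log\gamma}-\log2$ and
$W_j\av{\gamma\log\gamma}$. Hence
\[
\frac{S(t_2)-S(t_3)}N\ge\frac13\Big\{(W_3-W_2)\av{\gamma\log\gamma}-\log2\Big\}-\eps ,
\]
which exceeds $\Lambda$ if $\gamma$ was chosen sufficiently peaked. \hfill$\Box$

\medskip
{\bf Concluding remarks:} For every potential satisfying (\ref{pot}), typicality of the initial microstate
does not make $S(f_t,E)$ monotone at any density and temperature. Since autonomy implies monotonicity
\cite{GL,DMN}, no exact autonomous law for $f_t$ at given $E$ can cover all macrostates near equilibrium.
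Theorem 3 also limits other candidates for an ${\cal H}$-function. If a function of $(f,E)$ is monotone and
uniformly continuous in the $L^1$ norm of $h$, it must be almost constant along a loop of fixed macroscopic
size.

There is no conflict with the simulations of \cite{GGL} or with the derivations of the Boltzmann equation.
Our initial velocity distributions carry fine ripples, our times are on the molecular scale, and the beams
of Theorem 3 have high energy. The proofs do not decide whether $S(f_t,E)$ is monotone for the Maxwellian
quenches of \cite{GGL}, for hard spheres or hard-point mixtures, or on hydrodynamic time scales.

\end{document}
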